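\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\begin{document}
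\title[Local torus actions]{Local torus actions modeled on arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify local torus actions with no restriction on the isotropy representations, up to diffeomorphism and, for locally linear actions, up to homeomorphism. Finite stabilizers, arbitrary complexity and monodromy in the acting torus are all allowed. The complete invariants are the orbit space, a {\it characteristic pair}, and an {\it Euler class} in the orbifold cohomology of the locally free part. A pointwise unimodularity condition tells which values occur. This extends Yoshida's topological classification of local torus actions modeled on the standard representation, and the smooth classification of locally standard actions by Karshon and Kuroki. As a corollary, a diffeomorphism between the orbit spaces of two effective smooth torus actions lifts to an equivariant diffeomorphism as soon as it lifts to an equivariant homeomorphism.
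\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a compact torus of dimension $n$. Given a compact abelian Lie group $H$, a faithful orthogonal representation $V$ of $H$, and an injective homomorphism $\iota\colon H\to T$, put
\[
T\times_\iota V:=(T\times V)/\bigl((t\iota(h),v)\sim(t,hv)\bigr).
\]
We call this $T$-manifold a {\it linear model}. By the slice theorem, every orbit of an effective smooth $T$-action has a neighborhood of this form. The case $H=T=(S^1)^n$, $V=\C^n$ is the standard representation, on which the quasi-toric manifolds of Davis and Januszkiewicz~\cite{DJ} are modeled. Yoshida~\cite{Y} glued invariant open subsets of the standard representation by maps that are equivariant only up to automorphisms of $T$. We allow all linear models in his definition.

\begin{defn}\label{def:action}
Let $r=0$ or $\infty$, and let $X$ be a $C^r$ manifold. A {\it weakly linear $C^r$ atlas} of $X$ is an open covering $\{U_\alpha\}$ together with $C^r$ diffeomorphisms $\varphi_\alpha$ from $U_\alpha$ onto invariant open subsets of linear models such that
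\begin{enumerate}
\item every $\varphi_\alpha(U_\alpha\cap U_\beta)$ is invariant, and
\item on each connected component of its domain, $\varphi_\alpha\circ\varphi_\beta^{-1}$ is $\rho_{\alpha\beta}$-equivariant for some $\rho_{\alpha\beta}\in\Aut(T)$.
\end{enumerate}
A {\it $C^r$ local $T$-action} on $X$ is a maximal weakly linear $C^r$ atlas. A {\it $C^r$ isomorphism} is a $C^r$ diffeomorphism which carries one maximal atlas to the other.
\end{defn}

Our aim is to give complete invariants of these objects and to determine their range. We first recall what is known. When the only model is the standard representation, Yoshida~\cite[Theorem 6.1]{Y} classified local torus actions up to $C^0$ isomorphism by a characteristic pair and an Euler class. This generalized results of \cite{DJ} and of Orlik and Raymond~\cite{OR}. For global actions that are {\it locally standard}, that is, modeled on the spaces $\C^k\times (S^1)^{n-k}\times\R^l$, the smooth classification is due to Wiemeler~\cite{Wi} when the orbit map has a section, and to Karshon and Kuroki~\cite{KK} in general. Koike and Kuroki~\cite{KoK} gave a topological classification for a class of singular spaces. In \cite{Y,Wi,KK,KoK} all stabilizers are connected, and the free part of the orbit space is homotopy equivalent to the whole. Both properties fail for general actions.

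Haefliger and Salem~\cite{HS} treat general smooth torus actions, even on orbifolds, but their result is a relative one. Among actions which are {\it assumed} to be isomorphic over small open subsets of a common orbit space $B$, the isomorphism classes form an affine space over $H^2(B;\Z^n)$. In our theorem local isomorphism is a conclusion.

The invariants are the following. The orbit space $B_X$ is locally a quotient $V/H$. For $r=\infty$ it carries the functions that are smooth on $X$. Let $F_X\subset B_X$ be the set of orbits whose stabilizer is a circle with fixed set of codimension two. The {\it characteristic pair} $(P_X,\CL_X)$ consists of the principal $\Aut(T)$-bundle defined by the $\rho_{\alpha\beta}$ and the family of these circles over $F_X$. The orbits with finite stabilizer form an orbifold $B_X^\circ$. For $r=\infty$ its orbifold structure turns out to be determined by the smooth functions and $F_X$, while for $r=0$ we count it as part of the structure of $B_X$. Over $B_X^\circ$ the orbit map is a twisted principal orbibundle, and it has an {\it Euler class} $e(X)\in H^2_\orb(B_X^\circ;\Lambda_X)$, where $\Lambda_X$ is the lattice bundle associated with $P_X$. Our main result is Theorem~\ref{thm:main}, which can be summarized as follows.

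\begin{Thm}[smooth and topological classification of local torus actions]
For $r=0$ and $r=\infty$, $C^r$ local torus actions with arbitrary linear models are classified up to $C^r$ isomorphism by their orbit spaces, characteristic pairs and Euler classes. A characteristic pair and a cohomology class occur if and only if they are unimodular.
\end{Thm}

Unimodularity (Definition~\ref{def:unimodular}) asks that one explicit homomorphism of finitely generated abelian groups be surjective at each point. Apart from the circles over $F_X$, no stabilizers and no isotropy weights need to be recorded. For global actions we obtain the following (Corollary~\ref{cor:global}).

\begin{Cor}[smooth classification of effective torus actions]
A diffeomorphism between the orbit spaces of two effective smooth $T$-manifolds lifts to an equivariant diffeomorphism if and only if it preserves the characteristic pair and the Euler class, and also if and only if it lifts to an equivariant homeomorphism.
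\end{Cor}

It also follows that smoothing a $C^0$ local torus action is the same problem as smoothing its orbit space (Corollary~\ref{cor:smoothing}).

The local input is Theorem~\ref{thm:lift}, which lifts diffeomorphisms $V/H\to V'/H'$. Its closest predecessor is due to Schwarz~\cite[\S\S1, 8]{S2}. He lifts smooth automorphisms of $V/H$ when the identity component of $H$ is a torus and the complexified representation is $2$-principal. That hypothesis excludes reflections and the standard representation. For finite groups see \cite{St,Wa}, and for the recovery of a circle representation from its quotient see \cite{C+}. We need all representations of compact abelian groups, and we give a direct proof. The globalization by fine sheaves follows the method of \cite{HS}, and the use of a characteristic class on the regular part follows \cite{KK}.

Section~\ref{sec:orbit} studies orbit spaces and proves the lifting theorem, and Section~\ref{sec:ex} gives examples. The invariants are defined in Section~\ref{sec:inv}. In Section~\ref{sec:ext} we extend isomorphisms from the locally free part to the whole space. The classification is proved in Section~\ref{sec:class} and specialized to the locally standard case in Section~\ref{sec:std}.

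\subsection{Conventions}
Manifolds are Hausdorff, second countable and without boundary. They need not be compact or connected, and ``effective'' means effective on each component. The letter $r$ always stands for $0$ or $\infty$, and a $C^0$ diffeomorphism is a homeomorphism. We write $\ft$ for the Lie algebra of $T$, $\Lambda\subset\ft$ for the kernel of $\exp$, and $\widehat H$ for the character group of $H$. A superscript $\circ$ denotes the set of points with finite stabilizer, or its image in the orbit space. The slice theorem and the principal orbit theorem are used as in \cite{Br}.

\section{Orbit structures}\label{sec:orbit}
\subsection{Linear models}
A {\it slice} $(H,V)$ is a compact abelian Lie group $H$ with a faithful orthogonal representation $V$. Decompose $V=V_1\oplus\dots\oplus V_m$ orthogonally into real irreducible representations. Each $V_j$ is a copy of $\R$ or $\C$, with coordinate $z_j$, on which $H$ acts through $K_j=\{\pm1\}$ or $K_j=S^1$. We call $j$ {\it real} or {\it complex} accordingly. If $j$ is complex, the image of $H$ in $K_j$ is not contained in $\{\pm1\}$. We regard $H$ as a closed subgroup of $K:=\prod_jK_j$. The letter $D$ denotes a polydisc $\{|z_j|<\varepsilon\text{ for all }j\}$, and $D^\times$ is the subset where no coordinate vanishes. The group $K$ acts freely on $D^\times$.

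Let $J$ be the set of complex $j$ with $K_j\subset H$. Then
\begin{equation}\label{eq:split}
H=\prod_{j\in J}K_j\times G,\qquad V=\C^J\oplus W,
\end{equation}
where $W=\bigoplus_{j\notin J}V_j$ and $G=H\cap\prod_{j\notin J}K_j$. The {\it marking} $F\subset V/H$ is the set of orbits whose stabilizer is a circle with fixed set of codimension two.

\begin{lem}\label{lem:strata}
\textup{(i)} The connected components of $F\cap D/H$ are the sets $F_j$ $(j\in J)$ of orbits with stabilizer $K_j$.

\textup{(ii)} $V^\circ=(\C\setminus\{0\})^J\times W^\circ$, and $W\setminus W^\circ$ is a finite union of linear subspaces of codimension at least four.
\end{lem}
\begin{proof}
The fixed set of a circle in $H$ is a coordinate subspace defined by the vanishing of some complex coordinates. It has codimension two exactly when the circle is $K_j$ for some $j\in J$. This proves (ii), and shows that $F\cap D/H$ is the union of the $F_j$, which are open in it. Each $F_j$ is a product of intervals with the space of free $G$-orbits in $D\cap W$. That space is nonempty and connected by the principal orbit theorem.
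\end{proof}

\begin{lem}\label{lem:division}
Let $f\colon D\to\C$ be smooth with $|f|=\prod_j|z_j|^{k_j}$, where the $k_j$ are nonnegative integers. Then $f=u\prod_jz_j^{a_j}\bar z_j^{b_j}$ for a smooth map $u\colon D\to S^1$ and nonnegative integers with $a_j+b_j=k_j$.
\end{lem}
\begin{proof}
By induction on $\sum k_j$, it suffices to divide $f$ smoothly by one $z_j$ or $\bar z_j$ with $k_j>0$. If $k_j>0$ for a real $j$, this is Hadamard's lemma. So assume $k_j=0$ for all real $j$, and choose a complex $j$ with $k:=k_j>0$. Write $z=z_j$, let $w$ denote the other variables, and put $h(w)=\prod_{i\ne j}|z_i|^{k_i}$. The set $\{h\neq0\}$ is connected and dense.

For fixed $w$, the Taylor series of $f$ and $\bar f$ in $\C[[z,\bar z]]$ have product $h(w)^2z^k\bar z^k$. If $h(w)\ne0$, unique factorization shows that the series of $f$ is a unit times $z^a\bar z^{k-a}$. The only nonzero coefficient of degree $k$ is then that of $z^a\bar z^{k-a}$. Hence $a$ is locally constant, and so constant, on $\{h\ne0\}$. Exchanging $z$ and $\bar z$ if necessary, we assume $a\ge1$. By density, $\partial_{\bar z}^qf$ vanishes on $\{z=0\}$ for every $q\ge0$. Taylor's formula now gives, for every $N\geq 2$, smooth functions $f_N$ and $r_N$ with $f=zf_N+\bar z^Nr_N$. Since $\bar z^N/z$ is of class $C^{N-2}$, the function $f/z$ extends smoothly to $D$.
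\end{proof}

Part (ii) of the next lemma is due to Haefliger and Salem~\cite{HS}. We include a short proof.

\begin{lem}\label{lem:orbitpres}
\textup{(i)} Let $H$ be finite, and let $\gamma$ be a continuous, locally injective map from an open subset of $V$ to $V$ with $\gamma(v)\in Hv$. Then $\gamma$ locally coincides with an element of $H$.

\textup{(ii)} Let $f$ be an equivariant $C^\infty$ diffeomorphism of $T\times_\iota D$ which induces the identity of $D/H$. Then, after shrinking $D$, there is a smooth invariant $\ft$-valued function $\eta$ with $f(x)=\exp(\eta(x))x$.
\end{lem}
\begin{proof}
(i) Where no coordinate vanishes, $\gamma(v)=h(v)v$ with $h$ locally constant. Consider a point where exactly one coordinate $z_j$ vanishes, with $j$ real. The values of $h$ on the two sides of the wall agree in the other components by continuity. They agree in the $j$th component too, since otherwise $\gamma$ would identify mirror points. So $h$ extends to a locally constant function off a finite union of subspaces of codimension at least two. It is therefore constant on any ball in the domain.

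(ii) Let $\kappa\colon T\times_\iota D\to T/\iota(H)$ be the projection. The function $\kappa(f(x))\kappa(x)^{-1}$ is smooth and invariant. After shrinking $D$, it is the image of $\exp\eta_1$ for a smooth invariant $\eta_1$. Replacing $f$ by $\exp(-\eta_1)f$, we may assume that $f$ preserves $D=\kappa^{-1}(1)$. Then $f(v)\in Hv$ for $v\in D$, so the components of $f$ satisfy $|f_j|=|z_j|$. By Lemma~\ref{lem:division}, $f_j=u_jz_j$ or $f_j=u_j\bar z_j$. For complex $j$ the second case is impossible, since equivariance at the origin would give $h_j=\bar h_j$ for all $h\in H$. Thus $f(v)=u(v)v$ with $u\colon D\to K$ smooth. On $D^\times$, and hence on $D$, the map $u$ is invariant and takes values in $H$. Near $0$ we write $\iota\circ u=\exp\eta_2$, and the claim follows.
\end{proof}

\subsection{Diffeomorphisms of linear quotients}
A function on an open subset of $V/H$ is {\it smooth} if its pullback to $V$ is smooth. A {\it diffeomorphism} between such open sets is a homeomorphism which identifies the sheaves of smooth functions.

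\begin{thm}\label{thm:lift}
Let $(H,V)$ and $(H',V')$ be slices, and let $\psi\colon(V/H,0)\to(V'/H',0)$ be a germ of a diffeomorphism which maps the marking $F$ onto the marking $F'$. Then there are an isomorphism $\sigma\colon H\to H'$ and a germ of a $\sigma$-equivariant diffeomorphism $(V,0)\to(V',0)$ which induces $\psi$.
\end{thm}
\begin{proof}
The function $\psi^*|v'|^2$ is smooth, nonnegative and zero at the origin, so it is $O(|v|^2)$. The same holds for $\psi^{-1}$. Hence there is $C>0$ such that, near $0$,
\begin{equation}\label{eq:compare}
C^{-1}|v|^2\le\psi^*|v'|^2\le C|v|^2 .
\end{equation}
In particular an invariant function $f$ is $O(|v'|^3)$ if and only if $\psi^*f$ is $O(|v|^3)$.

{\it Step 1. For each $j$, we have $\psi^*|z'_j|^2=|\ell_j|^2$ for a smooth equivariant germ $\ell_j$ from $V$ to an irreducible orthogonal representation $N_j$ of $H$.}

Put $q=\psi^*|z_j'|^2$. Its Hessian at $0$ is invariant and positive semidefinite, and it is nonzero by \eqref{eq:compare}. Write $v=(y,w)$, where $w$ lies in the kernel of the Hessian and $y$ lies in its orthogonal complement $N$. We apply the usual proof of the Morse lemma with parameters. Solve $\partial_yq=0$ for $y$ and translate the solution to $y=0$. Taylor's formula gives $q(y,w)=q(0,w)+\langle A(y,w)y,y\rangle$ with $A$ symmetric and positive definite, and we replace $y$ by $A^{1/2}y$. Both changes of coordinates are equivariant. In the new coordinates
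\[
q=|y|^2+R(w),\qquad R\ge0.
\]

Let $\ell$ be the component of $y$ in one irreducible summand of $N$, and put $f=(\psi^{-1})^*|\ell|^2$. Then $0\le f\le|z'_j|^2$. Taylor's formula in $z_j'$ therefore gives $f(v')=a_{v'}(z'_j)$ for a continuous family $a_{v'}$ of quadratic forms on $V_j'$. The form $a_0$ is the quadratic part of $f$. It is invariant, so $a_0=c|z_j'|^2$ with $c\geq0$ by irreducibility. Since $|\ell|^2$ is not $O(|v|^3)$, we have $c>0$. Thus $f\ge\frac c2|z_j'|^2$ near $0$, that is, $|\ell|^2\ge\frac c2q$. So $q$ vanishes wherever $\ell$ does. This forces $y=\ell$ and $R=0$.

{\it Step 2. Reduction to the case $V=V'$.}

Let $m$ and $m'$ be the numbers of irreducible summands of $V$ and $V'$. The map $(\ell_1,\dots,\ell_{m'})\colon V\to\bigoplus N_j$ has injective differential at $0$ by \eqref{eq:compare}. So $m\le m'$. By symmetry $m=m'$, and the differential is then an isomorphism. We take the $\ell_j$ as new coordinates $z_j$, so that
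\begin{equation}\label{eq:moduli}
\psi^*|z'_j|^2=|z_j|^2\qquad(j=1,\dots,m).
\end{equation}
Then $\psi$ maps $D/H$ onto $D'/H'$ for small polydiscs of equal radius, and it matches the level sets of $(|z_1|,\dots,|z_m|)$ with those of $(|z'_1|,\dots,|z'_m|)$.

A level set on which no coordinate vanishes is homeomorphic to $K/H$. One on which only $z_j$ vanishes is homeomorphic to $K/HK_j$. The second has smaller dimension than the first exactly when $j$ is complex and $j\notin J$. It lies in $F$ exactly when $j\in J$. Both properties are preserved by $\psi$. Hence $j$ is complex for $V$ if and only if it is complex for $V'$. From now on we identify $V=V'$, $K=K'$ and $D=D'$, so that $H$ and $H'$ are two subgroups of $K$.

{\it Step 3. The angular coordinates.}

Write a character of $K$ as $\lambda=(\lambda_j)$, with $\lambda_j\in\Z$ for complex $j$ and $\lambda_j\in\Z/2$ for real $j$. In the real case we let $|\lambda_j|\in\{0,1\}$. Let $H^\perp,H'^\perp\subset\widehat K$ be the annihilators, and define $\omega\colon D^\times\to K$ by $\omega_j=z_j/|z_j|$. For $\lambda\in H'^\perp$, the function $\omega^\lambda\prod_j|z_j|^{|\lambda_j|}$ is an $H'$-invariant monomial in the $z_j$ and $\bar z_j$. By \eqref{eq:moduli}, Lemma~\ref{lem:division} applies to its pullback by $\psi$. It gives
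\begin{equation}\label{eq:angles}
\psi^*\omega^\lambda=u_\lambda\,\omega^{\phi(\lambda)}\quad\text{on }D^\times,
\end{equation}
where $u_\lambda\colon D\to S^1$ is smooth, $\phi(\lambda)\in\widehat K$, and $|\phi(\lambda)_j|\le|\lambda_j|$ for all $j$.

If $\nu\ne0$, then $\omega^\nu$ has no limit at the origin. So \eqref{eq:angles} determines $u_\lambda$ and $\phi(\lambda)$, and both are homomorphisms in $\lambda$. Invariance of the left side gives $u_\lambda(hv)h^{\phi(\lambda)}=u_\lambda(v)$ for $h\in H$. Letting $v\to0$, we see that $\phi(\lambda)\in H^\perp$ and that $u_\lambda$ is $H$-invariant.

The same construction for $\psi^{-1}$ gives a homomorphism $H^\perp\to H'^\perp$ with the same inequalities. By uniqueness it is inverse to $\phi$. Hence $\phi\colon H'^\perp\to H^\perp$ is an isomorphism and $|\phi(\lambda)_j|=|\lambda_j|$. For each $j$, the group $H'^\perp$ is thus the union of the subgroups $\{\phi(\lambda)_j=\lambda_j\}$ and $\{\phi(\lambda)_j=-\lambda_j\}$, so it equals one of them. If it is not the first, then $j$ is complex and we replace $z_j$ by $\bar z_j$ in the source. After these changes $\phi(\lambda)=\lambda$. Therefore $H=H'$ as subgroups of $K$, and this identification is $\sigma$.

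The $u_\lambda$ form a smooth invariant map $u\colon D\to\Hom(H^\perp,S^1)=K/H$. Composing with a local section of $K\to K/H$, we get a smooth invariant lift $\tilde u$ with values in $K$, defined near $0$. The map $\Psi(v)=\tilde u(v)v$ is equivariant, and its differential at $0$ is $\tilde u(0)$, which is invertible. By \eqref{eq:moduli} and \eqref{eq:angles}, $\Psi^*$ and $\psi^*$ agree on the functions $|z_j|$ and $\omega^\lambda$ $(\lambda\in H^\perp)$. These functions separate the $H$-orbits in $D^\times$. So $\Psi$ induces $\psi$ on a dense subset, and hence everywhere.
\end{proof}

\subsection{Orbit spaces and orbit maps}
The space $V^\circ/H$ is an effective orbifold, whose charts are the slices at the points of $V^\circ$.

\begin{defn}\label{def:base}
Let $\psi$ be a homeomorphism between open subsets of $V/H$ and $V'/H'$ which matches the markings. It is {\it $C^\infty$ admissible} if it is a diffeomorphism. It is {\it $C^0$ admissible} if it matches the locally free parts and lifts locally on them to homeomorphisms of orbifold charts. A {\it $C^r$ base} is a second countable Hausdorff space $B$ with a maximal atlas of open subsets of spaces $V/H$ whose overlap maps are $C^r$ admissible. An {\it isomorphism} of bases is a homeomorphism which is admissible in charts.
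\end{defn}

Theorem~\ref{thm:lift}, applied to slices at corresponding points, shows that $C^\infty$ admissible maps are $C^0$ admissible. So every base has a marking $F$ and a dense open subset $B^\circ$ which is an orbifold. For $U\subset B$ open we write $U^\circ=U\cap B^\circ$. Each $b\in B$ has arbitrarily small {\it centered charts} $D/H$, in which $b$ is the origin. A base is paracompact and has $C^r$ partitions of unity. Hence sheaves of modules over its $C^r$ functions are acyclic on every open subset.

Let $X$ be a manifold with a $C^r$ local $T$-action. Orbits do not depend on the chart. Let $B_X$ be the space of orbits and $\mu_X\colon X\to B_X$ the {\it orbit map}.

\begin{prop}\label{prop:base}
$B_X$ is a $C^r$ base, and a $C^r$ isomorphism induces an isomorphism of bases.
\end{prop}
\begin{proof}
The map $\mu_X$ is open, and each orbit is compact with arbitrarily small invariant neighborhoods. So $B_X$ is second countable and Hausdorff. The orbit space of $T\times_\iota V$ is $V/H$. It remains to show that a $\rho$-equivariant $C^r$ diffeomorphism $f$ between invariant open subsets of linear models induces an admissible map.

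The induced map matches the markings and the locally free parts, because these are defined by the stabilizers and the dimensions of their fixed sets. For $r=\infty$ it is clearly a diffeomorphism. For $r=0$ we may assume that $H$ and $H'$ are finite. Then $T\times V'\to T\times_{\iota'}V'$ is a covering, and $f$ lifts locally to a homeomorphism of the form $(t,v)\mapsto(\rho(t)\tau(v),\gamma(v))$. The map $\gamma$ is the required homeomorphism of orbifold charts.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{ex}
By the slice theorem, every effective smooth $T$-action is a $C^\infty$ local $T$-action. The local actions of \cite{Y} are those on compact manifolds for which the standard representation is the only model needed.
\end{ex}

\begin{ex}
Let $S^1$ act on $\C P^2$ by $t[z_0:z_1:z_2]=[z_0:tz_1:t^2z_2]$. Complex conjugation is equivariant with respect to $t\mapsto t^{-1}$, so its mapping torus carries a local $S^1$-action. This action has nontrivial monodromy, stabilizers of order two, and fixed points with two nonzero weights. Each of these features puts it outside the scope of \cite{KK}, and the last two put it outside that of \cite{Y}.
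\end{ex}

\begin{ex}
The quotients $\C/S^1$ and $\R/\{\pm1\}$ are both diffeomorphic to $[0,\infty)$ by \cite{S1}. The origin is marked in the first and not in the second. So the marking cannot be omitted from Theorem~\ref{thm:lift}.
\end{ex}

\section{Characteristic pairs and Euler classes}\label{sec:inv}
\subsection{Characteristic pairs}
For a principal $\Aut(T)$-bundle $P$ on a base $B$, let $\Lambda_P$, $\ft_P$ and $T_P$ be the associated flat bundles with fibers $\Lambda$, $\ft$ and $T$.

\begin{defn}
A {\it characteristic pair} $(P,\CL)$ on a $C^r$ base $B$ consists of a principal $\Aut(T)$-bundle $P$ and a rank one sublattice bundle $\CL\subset\Lambda_P|_F$. An {\it isomorphism} of characteristic pairs is a bundle isomorphism $f_P$ which covers an isomorphism of $C^r$ bases and preserves the sublattice bundles.
\end{defn}

Let $X$ carry a $C^r$ local $T$-action. Free orbits are dense, so the automorphisms $\rho_{\alpha\beta}$ are unique and form a cocycle. They define a principal bundle $P_X$ on $B_X$, and $T_{P_X}$ acts fiberwise on $X$. We write $\Lambda_X=\Lambda_{P_X}$. Over the marking $F_X$ the stabilizers are circles, and their integral lattices form a bundle $\CL_X$. A $C^r$ isomorphism induces an isomorphism of the characteristic pairs $(P_X,\CL_X)$. A trivialization of $P_X$ turns the fiberwise action into a global $T$-action.

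\subsection{Euler classes}
We use the sheaf cohomology $H^*_\orb$ of the orbifold $B^\circ$; see \cite{Mo,ALR}. A sheaf on $B^\circ$ is a sheaf on each orbifold chart $p\colon\Omega\to B^\circ$, together with compatible identifications under local homeomorphisms of charts over $B^\circ$. Let $\CC(\ft_P)$ and $\CC(T_P)$ be the sheaves of continuous sections of $\ft_P$ and $T_P$ on the charts. Their global sections are the continuous sections over the underlying space of $B^\circ$. We need the following standard facts.
\begin{itemize}
\item[(O1)] $H^1_\orb(B^\circ;\CC(T_P))$ is the set of isomorphism classes of $\CC(T_P)$-torsors.
\item[(O2)] $\CC(\ft_P)$ is acyclic, by averaging over the finite isotropy groups and partitions of unity. So the exponential sequence gives
\[
H^1_\orb(B^\circ;\CC(T_P))\cong H^2_\orb(B^\circ;\Lambda_P).
\]
\item[(O3)] If a compact Lie group $H$ acts smoothly and effectively on $N$ with finite stabilizers, then $H^*_\orb(N/H;\Lambda)$ is the Borel cohomology $H^*_H(N;\Lambda)$. The torsor defined by an equivariant principal $T$-bundle on $N$ corresponds to its equivariant Chern class.
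\end{itemize}

Let $X$ carry a local $T$-action with $B_X=B$ and $P_X=P$. On an orbifold chart $p\colon\Omega\to B^\circ$, let $\CE_X$ be the sheaf of continuous maps $s\colon\Omega\to X$ such that $\mu_X\circ s=p$ and $(t,w)\mapsto t\,s(w)$ is a local homeomorphism $p^*T_P\to X$.

\begin{lem}\label{lem:torsor}
$\CE_X$ is a $\CC(T_P)$-torsor. If $X_1$ and $X_2$ have the same $B$ and $P$, then isomorphisms $\CE_{X_1}\to\CE_{X_2}$ correspond bijectively to $T_P$-equivariant homeomorphisms $X_1^\circ\to X_2^\circ$ over $B^\circ$.
\end{lem}
\begin{proof}
Locally $X=T\times_\iota\Omega$, where $\Omega$ is a polydisc and $H$ is finite. A section $s$ lifts locally through the covering $T\times\Omega\to X$ to a map $(\tau,\gamma)$, in which $\gamma$ is locally injective and preserves the $H$-orbits. By Lemma~\ref{lem:orbitpres}(i), $\gamma$ is locally an element of $H$. Hence $s(w)=[u(w),w]$ for a continuous $u$, which is unique because free orbits are dense. So on this chart $\CE_X$ is the sheaf of sections of the $H$-equivariant principal bundle $T\times\Omega$, whose quotient by $H$ is $X$. An equivariant homeomorphism $g$ gives the isomorphism of torsors $s\mapsto g\circ s$. Conversely, an isomorphism of torsors descends to the quotients by $H$. These constructions are mutually inverse.
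\end{proof}

\begin{defn}
The {\it Euler class} $e(X)\in H^2_\orb(B_X^\circ;\Lambda_X)$ is the class of $\CE_X$.
\end{defn}

It is preserved by $C^0$ isomorphisms. We next compute the group in which it lies near an arbitrary point of the base.

\begin{lem}\label{lem:local}
Let $U=D/H$, and let $G$ be as in \eqref{eq:split}. Let $A$ be a torus with Lie algebra $\mathfrak a$ and lattice $\Lambda_A$.
\begin{enumerate}
\item $U^\circ$ is connected, $H^1_\orb(U^\circ;\Lambda_A)=0$, and $H^2_\orb(U^\circ;\Lambda_A)\cong\Hom(G,A)$. The last isomorphism is natural in $A$ and compatible with shrinking $D$. For $A=T$ it sends $e(T\times_\iota D)$ to $\iota|_G$.
\item Every continuous map $U^\circ\to A$ has the form $\exp\theta$ with $\theta\colon U^\circ\to\mathfrak a$ continuous. If $\exp\theta$ has a limit at a point of $U$, so does $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:strata}(ii), $D^\circ$ is the product of punctured discs, indexed by $J$, with $D\cap W^\circ$. The last factor is $2$-connected by general position. Each $K_j$ $(j\in J)$ acts freely on its punctured disc with contractible quotient. So the Borel construction of $D^\circ$ is homotopy equivalent to $(D\cap W^\circ)\times_GEG$. This space fibers over $BG$ with $2$-connected fiber, and so has the cohomology of $BG$ in degrees at most two. Now $H^1(BG;\Lambda_A)=0$. Also $\Hom(G,A)\cong H^2(BG;\Lambda_A)$, where a homomorphism corresponds to the class of the associated principal $A$-bundle. Together with (O3) this proves (1).

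The first part of (2) follows from (1) and the exponential sequence. For the second part, note that the point has arbitrarily small centered charts $U_1$, and $U_1^\circ$ is connected. For small $U_1$, the set $\theta(U_1^\circ)$ therefore lies in a single sheet over an evenly covered neighborhood of the limit.
\end{proof}

\subsection{Unimodularity}
Let $(P,\CL)$ be a characteristic pair on $B$, and let $e\in H^2_\orb(B^\circ;\Lambda_P)$. For $b\in B$ put
\[
A_b:=\varinjlim_{U\ni b}\Bigl(\Gamma(U\cap F;\CL^*)\oplus H^2_\orb(U^\circ;\Z)\Bigr),
\]
where $\CL^*$ is the dual lattice bundle. A character $\chi$ of the fiber $(T_P)_b$ extends to a homomorphism $\Lambda_P\to\Z$ near $b$. This defines
\[
w_b\colon\widehat{(T_P)_b}\to A_b,\qquad w_b(\chi)=(\chi|_\CL,\chi_*e).
\]

\begin{defn}\label{def:unimodular}
The triple $(P,\CL,e)$ is {\it unimodular} if $w_b$ is surjective for every $b\in B$. We denote by $S_b\subset(T_P)_b$ the common kernel of the characters in $\ker w_b$, and by $\fs_b$ its Lie algebra.
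\end{defn}

These notions depend only on the $C^0$ structure of $B$. To make them explicit, take a chart $D/H$ centered at $b$ and a trivialization of $P$ over it. By Lemma~\ref{lem:strata}(i), $\CL$ is a constant sublattice of $\Lambda$ on each $F_j$. A generator of this sublattice gives a homomorphism $K_j\to T$. By Lemma~\ref{lem:local}, $e$ gives a homomorphism $G\to T$. Together they form the {\it associated homomorphism}
\[
\iota\colon H=\prod_{j\in J}K_j\times G\to T,
\]
which is unique up to inverting some of the factors $K_j$. The same choices identify $A_b$ with $\Z^J\oplus\widehat G=\widehat H$, and $w_b$ with the dual of $\iota$. Thus $w_b$ is surjective if and only if $\iota$ is injective, and $S_b=\iota(H)$.

\begin{prop}\label{prop:unimodular}
For a local $T$-action on $X$, the triple $(P_X,\CL_X,e(X))$ is unimodular, and $S_b$ is the stabilizer of the points over $b$. Conversely, over a small centered chart $D/H$, a unimodular triple is the triple of $T\times_\iota D$, where $\iota$ is the associated homomorphism.
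\end{prop}
\begin{proof}
By Lemma~\ref{lem:local}(1), an injective homomorphism $\iota$ is an associated homomorphism of the triple of $T\times_\iota D$. By the same lemma, an associated homomorphism determines $\CL$ and $e$ over $D/H$. Both assertions follow.
\end{proof}

\begin{ex}
Let $S^1$ act on $S^3\subset\C^2$ with weights $(1,p)$, where $p\ge2$. The base is a sphere with one cone point, and $H^2_\orb(B;\Z)=H^2_{S^1}(S^3;\Z)\cong\Z$. The class $k\,e(S^3)$ is unimodular exactly when $k$ is prime to $p$, and it is then realized by the lens space $S^3/\Z_{|k|}$. The free orbits form a disc, so the Chern class of the free part is zero for every $k$. This is why the orbifold points have to be kept.
\end{ex}

\section{On extensions of isomorphisms}\label{sec:ext}
In this section we fix a $C^r$ base $B$ and a unimodular triple $(P,\CL,e)$ on it. A {\it realization} over an open set $U\subset B$ is a $C^r$ local $T$-action together with an identification of its base and its triple with the restrictions of the given ones. Maps between realizations are always required to cover the identity of $U$ and to commute with $T_P$.

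A {\it partial isomorphism} from $X_1$ to $X_2$ is such a homeomorphism $g\colon X_1^\circ\to X_2^\circ$. By Lemma~\ref{lem:torsor} and (O1), (O2), one exists between any two realizations over $U$, and any two differ by a continuous section of $T_P$ over $U^\circ$. We call $g$ {\it regular} over an open set if it extends there to a $C^r$ isomorphism. The extension is unique by density.

Let $\CM$ be the sheaf on $B$ for which $\CM(U)$ consists of the continuous sections of $\ft_P$ over $U^\circ$. Each $\xi\in\CM(U)$ gives a partial automorphism $\exp\xi$ of every realization over $U$, and $\exp\xi$ commutes with partial isomorphisms. We define a subsheaf $\CN\subset\CM$ as follows.
\begin{itemize}
\item For $r=\infty$, $\CN(U)$ consists of the restrictions of smooth sections of $\ft_P$ over $U$.
\item For $r=0$, $\CN(U)$ consists of those $\xi$ whose image in $\ft/\fs_b$ has a limit at $b$ for every $b\in U$. Here $P$ is trivialized near $b$.
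\end{itemize}
The sheaves $\CN$, $\CM$ and $\CM/\CN$ are modules over the $C^r$ functions. They are therefore acyclic on every open set.

\begin{lem}\label{lem:regular}
$\exp\xi$ is regular over $U$ if and only if $\xi\in\CN(U)$.
\end{lem}
\begin{proof}
Let $r=\infty$. Sufficiency is clear. Suppose that $\exp\xi$ is regular. By Lemma~\ref{lem:orbitpres}(ii), over a small centered chart $U_1$ it acts as $\exp\eta$ with $\eta$ smooth. Then $\xi-\eta$ takes values in $\Lambda$ on the free orbits, and hence on $U_1^\circ$. It is constant because $U_1^\circ$ is connected. So $\xi$ extends smoothly.

Let $r=0$. A linear model centered at $b$ gives an equivariant map $\kappa$ from a neighborhood of the orbit over $b$ to $T/S_b$. The image of $\exp\xi$ in $T/S_b$ is $\kappa(\exp(\xi)x)\kappa(x)^{-1}$. If $\exp\xi$ is regular, this has a limit at $b$. By Lemma~\ref{lem:local}(2), so does the image of $\xi$ in $\ft/\fs_b$.

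Conversely, let $\xi\in\CN(U)$, and let points $x_i\in X^\circ$ converge to a point $x$ over $b$. Then $\exp\xi(\mu_X(x_i))=t_is_i$, where $s_i\in S_b$ and $t_i$ converges to an element $t$ that depends only on $b$. Since $S_b$ is compact and fixes $x$, we have $t_is_ix_i\to tx$. Thus $\exp\xi$ has a limit at every point, and so it extends continuously. The extension of $\exp(-\xi)$ is its inverse.
\end{proof}

We say that $g$ is {\it correctable} over $U$ if $\exp(-\xi)g$ is regular over $U$ for some $\xi\in\CM(U)$. By Lemma~\ref{lem:regular}, such a $\xi$ is unique modulo $\CN(U)$. So if $g$ is correctable near every point of $U$, the local choices of $\xi$ define a section
\[
\delta(g)\in\Gamma(U;\CM/\CN).
\]
This section vanishes if and only if $g$ is regular over $U$, and
\begin{equation}\label{eq:delta}
\delta(g'g)=\delta(g')+\delta(g),\qquad\delta(\exp\xi)=\xi\bmod\CN .
\end{equation}

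\begin{lem}\label{lem:patch}
If $g$ is correctable near every point of $U$, then it is correctable over $U$.
\end{lem}
\begin{proof}
Since $H^1(U;\CN)=0$, the section $\delta(g)$ lifts to some $\xi\in\CM(U)$. Then $\delta(\exp(-\xi)g)=0$.
\end{proof}

\begin{prop}\label{prop:correct}
Every partial isomorphism $g$ between realizations $X_1$ and $X_2$ over an open set is correctable over that set.
\end{prop}
\begin{proof}
We may assume that the open set is $B$.

{\it The case $r=\infty$.} Fix $b\in B$ and trivialize $P$ near $b$. Choose linear models of $X_1$ and $X_2$ centered at $b$ and compatible with the trivialization. The identity of $B$ is a germ of a diffeomorphism between the two linear quotients, and it preserves the markings. By Theorem~\ref{thm:lift} we may therefore take the same slice for both. That is, there is a centered chart $U=D/H$ with $X_i|_U=T\times_{\iota_i}D$ for $i=1,2$.

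Both $\iota_1$ and $\iota_2$ are associated homomorphisms of $(P,\CL,e)$ in this chart. So they differ by inverting some of the factors $K_j$ with $j\in J$. Let $c\colon D\to D$ conjugate the corresponding coordinates. Since these $K_j$ lie in $H$, the map $c$ induces the identity of $D/H$. Thus $k[t,v]=[t,c(v)]$ is a $C^\infty$ isomorphism of realizations $X_1|_U\to X_2|_U$. Now $g=uk$ for a continuous map $u\colon U^\circ\to T$, and $u=\exp\xi$ by Lemma~\ref{lem:local}(2). So $g$ is correctable near $b$, and Lemma~\ref{lem:patch} finishes this case.

{\it The case $r=0$.} By Proposition~\ref{prop:unimodular}, both realizations have stabilizer $S_b$ over $b$. The sets $B_k=\{b:\dim S_b\le k\}$ are open, with $B_0=B^\circ$ and $B_n=B$. We show by induction that $g$ is correctable over $B_k$. This is trivial for $k=0$. Let $k\ge1$. Since $\CM(B_{k-1})=\CM(B)$, the induction hypothesis allows us to assume that $g$ is regular over $B_{k-1}$. By Lemma~\ref{lem:patch}, it suffices to correct $g$ near a point $b$ with $\dim S_b=k$.

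Trivialize $P$ near $b$ and put $S=S_b$. Choose linear models of $X_1$ and $X_2$ centered at $b$, and a centered chart $U$ contained in both of their orbit spaces. We obtain equivariant maps $\kappa_i\colon X_i|_U\to T/S$. The set $N_i=\kappa_i^{-1}(1)$ is an invariant open subset of a slice, and $X_i|_U=T\times_SN_i$.

The invariant function $\kappa_2(gx)\kappa_1(x)^{-1}$ is a continuous map $U\cap B_{k-1}\to T/S$. By Lemma~\ref{lem:local}(2), on $U^\circ$ it is the image of $\exp\xi$, where $\xi$ is continuous and takes values in a fixed linear complement of $\fs_b$. By the same lemma, $\xi$ extends continuously to $U\cap B_{k-1}$. Hence $g'=\exp(-\xi)g$ is regular over $U\cap B_{k-1}$, and $\kappa_2\circ g'=\kappa_1$. In particular $g'$ maps $N_1^\circ$ onto $N_2^\circ$.

Let $x\in N_1$ lie over a point $c\in U\setminus B_{k-1}$. Then $S_c\subset S$ has dimension $k$, so the fiber of the proper map $N_2\to U$ over $c$ is finite. The cluster set of $g'|_{N_1^\circ}$ at $x$ is a nonempty subset of this fiber. It is also connected. Indeed, by Lemma~\ref{lem:strata}(ii) small balls around $x$ meet $N_1^\circ$ in connected sets, and the images of these sets have compact closure. So the cluster set is a single point.

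Thus $g'|_{N_1^\circ}$ has a limit at every point of $N_1$, and it extends to a continuous $S$-equivariant map $N_1\to N_2$. The same argument applies to its inverse. Therefore $g'$ is regular over $U$.
\end{proof}

\section{The classification}\label{sec:class}
We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
Let $r=0$ or $\infty$.
\begin{enumerate}
\item Let $X_1$ and $X_2$ be manifolds with $C^r$ local $T$-actions. An isomorphism $f_P\colon(P_{X_1},\CL_{X_1})\to(P_{X_2},\CL_{X_2})$ of characteristic pairs is induced by a $C^r$ isomorphism $X_1\to X_2$ if and only if $f_P^*e(X_2)=e(X_1)$.
\item Let $(P,\CL)$ be a characteristic pair on a $C^r$ base $B$, and let $e\in H^2_\orb(B^\circ;\Lambda_P)$. There is a $C^r$ local $T$-action with orbit space $B$, characteristic pair $(P,\CL)$ and Euler class $e$ if and only if $(P,\CL,e)$ is unimodular.
\end{enumerate}
\end{thm}
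\begin{proof}
(1) The condition is necessary because $\CE_X$ is natural under isomorphisms. Suppose that it holds. Through $f_P$, both $X_1$ and $X_2$ are realizations of one triple, which is unimodular by Proposition~\ref{prop:unimodular}. There is a partial isomorphism $g$ between them. By Proposition~\ref{prop:correct}, some $\exp(-\xi)g$ extends to a $C^r$ isomorphism, and this isomorphism induces $f_P$.

(2) Necessity is part of Proposition~\ref{prop:unimodular}. Suppose that the triple is unimodular. By the same proposition, $B$ has a countable covering by charts $U_\alpha$ over which there are realizations $Y_\alpha$. Let $\CE$ be a $\CC(T_P)$-torsor with class $e$, and choose isomorphisms $k_\alpha\colon\CE_{Y_\alpha}\to\CE|_{U_\alpha^\circ}$. By Lemma~\ref{lem:torsor}, the maps $g_{\alpha\beta}=k_\alpha^{-1}k_\beta$ are partial isomorphisms from $Y_\beta$ to $Y_\alpha$ over $U_\alpha\cap U_\beta$. They satisfy the cocycle condition.

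By Proposition~\ref{prop:correct} the sections $\delta(g_{\alpha\beta})$ are defined. By \eqref{eq:delta} they form a \v Cech cocycle with values in $\CM/\CN$. Since $H^1(B;\CM/\CN)=0$, there are $s_\alpha\in\Gamma(U_\alpha;\CM/\CN)$ with $\delta(g_{\alpha\beta})=s_\beta-s_\alpha$. Since $H^1(U_\alpha;\CN)=0$, each $s_\alpha$ lifts to some $\xi_\alpha\in\CM(U_\alpha)$. The maps
\[
g'_{\alpha\beta}=\exp(\xi_\alpha)\,g_{\alpha\beta}\exp(-\xi_\beta)
\]
satisfy $\delta(g'_{\alpha\beta})=0$, so they extend to $C^r$ isomorphisms over $U_\alpha\cap U_\beta$. The extensions satisfy the cocycle condition by density.

Glue the $Y_\alpha$ by these maps to obtain a space $X$ over $B$. It is second countable, and it is Hausdorff because $B$ and the $Y_\alpha$ are. So $X$ is a manifold with a $C^r$ local $T$-action, whose base is $B$ and whose characteristic pair is $(P,\CL)$. The maps $k_\alpha\exp(-\xi_\alpha)$ glue to an isomorphism $\CE_X\to\CE$. Hence $e(X)=e$.
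\end{proof}

For a global action the bundle $P$ is trivialized, and we obtain the following.

\begin{cor}\label{cor:global}
Let $M_1$ and $M_2$ be effective smooth $T$-manifolds, and let $\psi\colon M_1/T\to M_2/T$ be a diffeomorphism. The following are equivalent.
\begin{enumerate}
\item $\psi$ lifts to an equivariant diffeomorphism.
\item $\psi$ lifts to an equivariant homeomorphism.
\item $\psi$ maps $F_{M_1}$ onto $F_{M_2}$, corresponding points of these sets have the same stabilizer, and $\psi^*e(M_2)=e(M_1)$.
\end{enumerate}
Moreover, every unimodular triple with $P=B\times\Aut(T)$ on a $C^\infty$ base $B$ comes from an effective smooth $T$-manifold.
\end{cor}
\begin{proof}
Clearly (1) implies (2). The data in (3) are invariants of $C^0$ isomorphisms, so (2) implies (3). Theorem~\ref{thm:main}(1) with $f_P=\psi\times\id$ shows that (3) implies (1). The last assertion is Theorem~\ref{thm:main}(2).
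\end{proof}

A {\it smoothing} of a $C^0$ base is a structure of a $C^\infty$ base which induces the given $C^0$ structure.

\begin{cor}\label{cor:smoothing}
Let $X$ carry a $C^0$ local $T$-action. The $C^\infty$ isomorphism classes of $C^\infty$ local $T$-actions that are $C^0$ isomorphic to $X$ correspond bijectively to the smoothings of $B_X$, taken modulo the homeomorphisms induced by $C^0$ automorphisms of $X$. In particular, $X$ is smoothable if and only if $B_X$ is.
\end{cor}
\begin{proof}
Unimodularity depends only on the $C^0$ base. So for each smoothing, Theorem~\ref{thm:main} with $r=\infty$ gives a smooth realization of the triple of $X$, unique up to isomorphism. By the case $r=0$ it is $C^0$ isomorphic to $X$. Every smooth action that is $C^0$ isomorphic to $X$ arises in this way, by transporting its smooth structure to $B_X$. By the case $r=\infty$, two smoothings give isomorphic actions exactly when an automorphism of the triple carries one to the other. By the case $r=0$, the automorphisms of the triple are those induced by $C^0$ automorphisms of $X$.
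\end{proof}

\section{The locally standard case}\label{sec:std}
To compare Theorem~\ref{thm:main} with the earlier classifications, we separate the Euler class into a local and a global part. Let $\CR$ be the sheaf on $B$ associated with $U\mapsto H^2_\orb(U^\circ;\Lambda_P)$. Its stalk at the center of a chart $D/H$ is $\Hom(G,T)$.

\begin{prop}\label{prop:sequence}
There is an exact sequence
\[
0\to H^2(B;\Lambda_P)\to H^2_\orb(B^\circ;\Lambda_P)\to\Gamma(B;\CR)\to H^3(B;\Lambda_P).
\]
\end{prop}
\begin{proof}
Consider the Leray spectral sequence of the map from the orbifold $B^\circ$ to the space $B$. By Lemma~\ref{lem:local}(1), the direct images of $\Lambda_P$ in degrees $0$, $1$ and $2$ are $\Lambda_P$, $0$ and $\CR$. The assertion is the resulting exact sequence in low degrees.
\end{proof}

Unimodularity depends only on $\CL$ and on the image of $e$ in $\Gamma(B;\CR)$. So prescribed unimodular local data are realized exactly when a class in $H^3(B;\Lambda_P)$ vanishes. The realizations, up to isomorphism over $P$, then form an affine space over $H^2(B;\Lambda_P)$. For smooth global actions this is the description that goes back to \cite{HS}.

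Suppose now that all models are locally standard. Then $G$ is trivial at every point, so $\CR=0$. The base is a manifold with corners (for $r=\infty$ by \cite{S1}), and $F$ is its codimension one stratum. Unimodularity says that the lattices of $\CL$ which meet at a corner of codimension $k$ span a direct summand of rank $k$. This is the condition of \cite{DJ,Y}, and it does not involve $e$.

\begin{cor}
For $r=0$ and $r=\infty$, $C^r$ local torus actions with locally standard models are classified up to $C^r$ isomorphism by a $C^r$ manifold with corners $B$, a unimodular characteristic pair $(P,\CL)$ on it, and an arbitrary class in $H^2(B;\Lambda_P)$.
\end{cor}

\begin{rem}
For $r=0$, $\dim B=n$ and $B$ compact, this is Yoshida's classification~\cite[Theorem 6.1]{Y}, with $H^2(B;\Lambda_P)$ in place of his sheaf cohomology group. For $r=\infty$ and trivialized $P$, it is the theorem of Karshon and Kuroki~\cite{KK}. Singular total spaces, such as the orbifolds of \cite{HS} and the pseudomanifolds of \cite{KoK}, are not treated here, and neither are the classes $C^r$ with $0<r<\infty$.
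\end{rem}

\end{document}
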